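\documentclass{webofc}
\usepackage[varg]{txfonts}
\usepackage{bm}
\begin{document}
\title{Unitarized total hadronic cross sections at high energies in holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We sum the eikonal series of the hard-wall Brower-Polchinski-Strassler-Tan Pomeron and derive the total cross section of any hadron pair up to terms that vanish at high energies.
The leading term is $B\ln^2 s$, where $B=2\pi\min_{J\le2}[(J-1)/M(J)]^2$ and $M(J)$ is the mass on the leading trajectory.
The minimum changes its character at a critical 't~Hooft coupling, $\lambda_c\simeq49.7$, which we obtain in closed form.
Above $\lambda_c$ the tensor glueball fixes $B$.
Below it, where the fitted couplings lie, $B$ is smaller and corresponds to no particle.
The constant cross section ratios found with a single Pomeron are replaced by explicit logarithmic laws, and $\sigma_{NN}+\sigma_{\pi\pi}-2\sigma_{\pi N}$ tends to a calculable constant.
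}
\maketitle

\section{Introduction}
\label{sec-1}
Total cross sections are the simplest observables of high energy hadron scattering, but they depend on long distance dynamics that perturbative QCD does not reach.
They are usually described by Pomeron exchange.
A Pomeron with an intercept above one gives a power of $s$, while the Froissart-Martin bound allows at most $\ln^2s$~\cite{FM}, so multiple exchanges must eventually take over.
Their sum has long been known to produce an expanding black disk~\cite{Disk}.
For a linear trajectory, the $\ln^2s$ term is independent of the hadrons and the radius has a $\ln\ln s$ correction~\cite{Anisovich,KMR}.

In holographic QCD the exchange is described by the kernel of Brower, Polchinski, Strassler and Tan (BPST)~\cite{BPST}.
Watanabe and Huang~\cite{WH} folded its hard-wall version with hadron densities from AdS/QCD.
They fitted the nucleon-nucleon data and predicted the constant ratios $\sigma_{\pi N}/\sigma_{NN}=0.63$ and $\sigma_{\pi\pi}/\sigma_{NN}=0.45$.
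Their calculation keeps a single exchange and therefore violates the bound asymptotically.
Later holographic studies of these processes also keep a single exchange~\cite{Later}.

Less is known about the full sum.
The closest work is that of Brower, Strassler and Tan~\cite{BST}, who set up the eikonal representation and argued that it saturates the Froissart bound in confining backgrounds.
For large 't~Hooft coupling $\lambda$, they estimated an absorptive radius of order $\lambda^{-1/4}m^{-1}\ln s$ and a diffractive radius of order $m^{-1}\ln s$, with $m$ the tensor glueball mass.
Subleading terms of the related black hole estimate~\cite{Giddings} were found in Ref.~\cite{DGS}.
Under analyticity assumptions in QCD, Giordano and Meggiolaro~\cite{GM} obtained $B=2\pi\max[(J-1)/M]^2$, with the maximum taken over stable particles, together with a $\ln s\ln\ln s$ term.
Model independent upper bounds have recently been sharpened in Ref.~\cite{CGG}.
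To our knowledge, even the coefficient $B$ of the hard-wall BPST model has not been determined at general coupling.

In this work we determine the forward amplitude of that model, including the real part of the kernel and all orders of the eikonal, with an error $O((\ln\ln s)^4/\ln s)$ in the cross section.
The main result is Eq.~\eqref{eq:main}.
Its leading coefficient is
\begin{equation}
B=2\pi\min_{j_0\le J\le2}\left[\frac{J-1}{M(J)}\right]^2, \label{eq:B}
\end{equation}
where $j_0$ is the intercept and $M(J)$ is the mass on the leading trajectory at continuous spin.
Minimum principles of this type are familiar from front propagation~\cite{Front}.
Here the restriction $J\le2$ produces a sharp transition in $\lambda$.
The picture of Ref.~\cite{BST} holds on its strong coupling side, whereas the couplings fitted to data lie on the other side.
Since we control the constant term, we also obtain a sum rule that relates different hadron pairs.

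\section{Model setup}
\label{sec-2}
The forward amplitude for hadrons 1 and 2 is~\cite{BST,BDST,WH}
\begin{equation}
{\cal A}=2is\int d^2b\,\langle1-e^{i\chi}\rangle,\qquad
\langle f\rangle=\int dz\,dz'P_1(z)P_2(z')f,\qquad
\sigma_{12}=\frac{{\rm Im}\,{\cal A}}{s}. \label{eq:amp}
\end{equation}
Both hadrons live in one geometry, $0<z\le z_0$, and we set $z_0=1$.
We assume only that the densities $P_i$ are nonnegative, bounded and normalized, as those of Ref.~\cite{WH} are.
The parameters are $g_0^2>0$ and $\rho=2/\sqrt\lambda\in(0,1)$, with $j_0=2-\rho$.
We write
\begin{equation}
Y=\ln(\rho s/2),\qquad L=Y-i\pi/2,\qquad \tau=Y+\ln(zz'),\qquad u=-\ln z,\qquad u'=-\ln z' .
\end{equation}

The BPST kernel describes diffusion on the half line $u>0$, generated by~\cite{BPST}
\begin{equation}
H(t)=1-\rho+\frac{\rho}{4}\left(\partial_u^2+te^{-2u}\right),\qquad \partial_u\psi=2\psi\ \ \mbox{at}\ u=0 .
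\end{equation}
Let $k_\tau(t)$ be the integral kernel of $e^{\tau H(t)}$ at $(u,u')$. Then
\begin{equation}
{\rm Im}\,\chi=c_0zz'\int\frac{d^2q}{(2\pi)^2}\,e^{i\bm q\cdot\bm b}\,k_\tau(-q^2),\qquad c_0=\frac{g_0^2\rho^2}{16}. \label{eq:imchi}
\end{equation}
At $t=0$ the method of images gives
\begin{equation}
k_\tau(0)=\frac{e^{(1-\rho)\tau}}{\sqrt{\pi\rho\tau}}\left[e^{-(u-u')^2/\rho\tau}+\left(1-2\sqrt{\pi\rho\tau}\,e^{\eta^2}{\rm erfc}\,\eta\right)e^{-(u+u')^2/\rho\tau}\right],
\end{equation}
with $\eta=(u+u'+\rho\tau)/\sqrt{\rho\tau}$.
The term of Eq.~\eqref{eq:amp} linear in $\chi$ is thus the cross section of Ref.~\cite{WH} for a common wall.

The real part follows from the crossing-even dispersion relation,
\begin{equation}
\chi=D[{\rm Im}\,\chi],\qquad
Df(\tau)=if(\tau)+\frac1\pi\,{\rm P}\!\!\int_0^\infty\frac{f(\tau')\,d\tau'}{\sinh(\tau'-\tau)} . \label{eq:D}
\end{equation}
This is the $J$-plane prescription of Ref.~\cite{BST}, with signature factor $i-\cot(\pi J/2)$ and contour at $j_0<{\rm Re}\,J<2$.
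We use it for $\tau\ge1$.
In the region $\tau<1$, which is outside the Regge regime and has weight $O(Ye^{-Y})$, we put $\chi=0$.

For $w>0$, let $\omega(w)$ be the top of the spectrum of $H(w^2)$, so that the leading trajectory is $J=1+\omega(\sqrt t)$.
The continuous spectrum ends at $1-\rho$, and the eigenfunctions above it are $J_\nu(wz)$.
The nodeless one belongs to the highest eigenvalue, which gives
\begin{equation}
\omega=1-\rho+\frac{\rho\nu^2}{4},\qquad w=w_\nu\equiv\mbox{first positive root of }\ wJ_\nu'(w)+2J_\nu(w)=0 . \label{eq:traj}
\end{equation}
This eigenvalue is simple and isolated for $w>w_0\simeq1.599$, and $\omega=1-\rho$ for $w\le w_0$.
At $\nu=2$ we have $\omega=1$ and $w=m\simeq3.8317$, the first zero of $J_1$. This is the tensor glueball.
For $w>w_0$ we define
\begin{equation}
\psi_w(z)=J_\nu(wz)\left[\int_0^1\frac{dy}{y}J_\nu^2(wy)\right]^{-1/2},\qquad
\beta_w(z)=\sqrt{c_0}\,z^{1+\omega(w)}\psi_w(z).
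\end{equation}

By the variational principle $\omega$ is a supremum of affine functions of $t=w^2$, so it is convex in $t$.
First order perturbation theory gives $\omega'=(\rho w/2)\int_0^1z\psi_w^2\,dz$, where primes on $\omega$ denote $w$ derivatives.
Hence $\omega''\ge\omega'/w>0$ for $w>w_0$.
Also $\omega'\to0$ as $w\to w_0$, because the normalization integral diverges as $\nu\to0$.
It follows that $w\omega'-\omega$ increases from $-(1-\rho)$ to infinity and has a single zero $\mu_*$.
The ratio $\omega/w$ decreases for $w<\mu_*$ and increases afterwards, with minimum
\begin{equation}
v_*=\omega(\mu_*)/\mu_*=\omega'(\mu_*).
\end{equation}

At $w=m$ the Bessel integrals are $\int_0^1zJ_2^2(mz)\,dz=J_0^2(m)/2$ and $\int_0^1J_2^2(mz)\,dz/z=[1-2J_0^2(m)]/4$. Therefore
\begin{equation}
m\,\omega'(m)=\frac{\rho}{\rho_c},\qquad
\rho_c=\frac{1-2J_0^2(m)}{m^2J_0^2(m)}\simeq0.2837,\qquad \lambda_c=\frac4{\rho_c^2}\simeq49.7 . \label{eq:rhoc}
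\end{equation}
Since $\omega(m)=1$, we have $\mu_*<m$ exactly when $\rho>\rho_c$.
We set
\begin{equation}
\mu=\min(\mu_*,m),\qquad v=\omega(\mu)/\mu ,
\end{equation}
so that Eq.~\eqref{eq:B} reads $B=2\pi v^2$.

\section{Eikonal at large impact parameters}
\label{sec-3}
Below, $C$, $c$ and $\epsilon$ denote positive constants that do not depend on $s$, $b$, $z$ or $z'$.

\paragraph{Bounds on the kernel.}
The Feynman-Kac formula writes $k_\tau(t)$ as an integral over reflecting Brownian paths.
Each path has a positive weight, which includes the absorption at the wall, multiplied by $e^{ty}$ with $y=(\rho/4)\int_0^\tau z^2d\tau'\in(0,\rho\tau/4]$.
So there is a positive measure $\Lambda$, depending on $\tau$, $z$ and $z'$, such that
\begin{equation}
k_\tau(t)=\int e^{ty}\,d\Lambda(y),\qquad
{\rm Im}\,\chi=c_0zz'\int\frac{e^{-b^2/4y}}{4\pi y}\,d\Lambda(y). \label{eq:FK}
\end{equation}
In particular $|e^{i\chi}|\le1$, and ${\rm Im}\,\chi$ decreases with $b$.

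Fix $w_1>0$. For ${\rm Re}\,t\le w_1^2$ and $p=\omega(w_1)$ we have
\begin{equation}
|k_\tau(t)|\le C(1+\tau^{-1/2})e^{p\tau}\ \ (\tau>0),\qquad
|\partial_\tau k_\tau(t)|\le C(1+|t|)e^{p\tau}\ \ (\tau\ge\tfrac12). \label{eq:kb}
\end{equation}
To see this, note from Eq.~\eqref{eq:FK} that for $\tau\le1/2$ the function $|k_\tau(t)|$ is at most a constant times the free Neumann heat kernel.
This proves the first bound there, and shows that $k_{1/8}(t)$ has a bounded $L^2$ norm in either argument.
For $\tau\ge1/2$ write $e^{\tau H}=e^{H/8}e^{\theta H}e^{H/8}$ with $\theta=\tau-1/4$.
It then suffices to bound the middle factor and its derivative in operator norm.
The numerical range of $H(t)$ has real part at most $p$ and imaginary part at most $\rho|t|/4$ in modulus.
Thus $\|e^{\theta H}\|\le\exp(p\,{\rm Re}\,\theta+\rho|t||{\rm Im}\,\theta|/4)$ for ${\rm Re}\,\theta>0$.
Cauchy's estimate on a circle of radius $1/[8(1+|t|)]$ bounds the derivative.

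If $w_1>w_0$, then in a complex neighborhood $U$ of $w_1$
\begin{equation}
k_\tau(w^2)=e^{\omega(w)\tau}\psi_w(z)\psi_w(z')+R_\tau(w), \label{eq:split}
\end{equation}
where both terms are analytic in $w$, and $R_\tau$ obeys Eq.~\eqref{eq:kb} with $p=\omega(w_1)-\epsilon>0$.
Indeed, $H(w^2)$ differs from the self-adjoint operator $H(w_1^2)$ by an operator of small norm.
The resolvent bounds therefore persist on a small circle around $\omega(w_1)$, and on a wedge with vertex $\omega(w_1)-\epsilon$ that encloses the rest of the spectrum.
The contour integral for $e^{\theta H}$ splits into these two parts~\cite{Kato}, and the factors $e^{H/8}$ again turn norm bounds into pointwise ones.
For $\tau\le1/2$ the bound on $R_\tau$ follows from that on $k_\tau$.

If a function $f$ obeys Eq.~\eqref{eq:kb} with $0<p<1$, then
\begin{equation}
|Df(\tau)|\le C(1+|t|)e^{p\tau}\qquad(\tau\ge1). \label{eq:Db}
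\end{equation}
Here one uses the derivative bound for $|\tau'-\tau|<1/2$, and the exponential decay of $1/\sinh$ elsewhere.
For a pure exponential with $|{\rm Re}\,\omega|<1$,
\begin{equation}
De^{\omega\tau}=\frac{i\,e^{\omega(\tau-i\pi/2)}}{\cos(\pi\omega/2)}+\frac1\pi\int_0^\infty\frac{e^{-\omega y}\,dy}{\sinh(\tau+y)} . \label{eq:De}
\end{equation}
The last term is analytic and bounded for ${\rm Re}\,\omega\ge0$ and $\tau\ge1$.

\paragraph{Contour representation.}
Take a small $k_0\in(0,w_1)$ and let $\Gamma(w_1)$ be the contour
\begin{equation}
w=w_1+ik+(k_0/w_1)\max(|k|-k_0,0),\qquad -\infty<k<\infty .
\end{equation}
On the central segment $|k|\le k_0$ we have ${\rm Re}\,w^2=w_1^2-k^2$.
On the two tails ${\rm Re}\,w^2\le w_1^2-k_0^2$, and $K_0(wb)$ decays exponentially.
The inverse Laplace transform of $K_0(b\sqrt t)$ is $e^{-b^2/4y}/2y$.
Inserting this in Eq.~\eqref{eq:FK}, we obtain the absolutely convergent representation
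\begin{equation}
{\rm Im}\,\chi=\frac{c_0zz'}{\pi}\int_{\Gamma(w_1)}\frac{dw}{2\pi i}\,wK_0(wb)\,k_\tau(w^2). \label{eq:contour}
\end{equation}
For $w_1<m$, Eq.~\eqref{eq:Db} allows us to apply $D$ under the integral, so $\chi$ is given by the same formula with $Dk_\tau$ in place of $k_\tau$.
Since $\tau\le Y$, we find for $b\ge1$
\begin{equation}
{\rm Im}\,\chi\le Ce^{\omega(w_1)Y-w_1b}\ \ (w_1>0),\qquad
|\chi|\le Ce^{\omega(w_1)Y-w_1b}\ \ (0<w_1<m). \label{eq:tail}
\end{equation}
For the rest of this section we take $z,z'\ge Y^{-3}$ and $Y$ large.

\paragraph{The saddle, $\rho>\rho_c$.}
Choose $w_1=\mu=\mu_*$, and write $b=vL+x$ with $b-vY=O(\ln Y)$.
By Eqs.~\eqref{eq:kb}--\eqref{eq:De}, the tails of the contour, the remainder $R_\tau$ and the last term of Eq.~\eqref{eq:De} are all exponentially small in $Y$.
Using the large argument expansion of $K_0$, we are left with
\begin{align}
-i\chi&=\frac1{\sqrt{2\pi b}}\int_{-k_0}^{k_0}\frac{dk}{2\pi}\,e^{L[\omega(w)-vw]-wx+h(w)}\left[1-\frac1{8wb}+O(b^{-2})\right]+O(e^{-\epsilon Y}), \label{eq:lap}\\
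h(w)&=\ln\frac{\sqrt w\,\beta_w(z)\beta_w(z')}{\cos(\pi\omega(w)/2)},\qquad w=\mu+ik .
\end{align}
For $w$ near $\mu$, the function $\beta_w(z)/z^{1+\omega+\nu}$ is analytic in $w$ and bounded away from zero and infinity on $0\le z\le1$.
So $h$ and its derivatives are $O(1+|\ln zz'|)=O(\ln Y)$.

An eigenvalue lies in the numerical range, which gives ${\rm Re}\,\omega(w)\le\omega(\sqrt{\mu^2-k^2})\le v\mu-ck^2$.
The range $|k|>Y^{-2/5}$ is therefore negligible.
In the remaining range we expand the integrand about the Gaussian $e^{-L\omega_2k^2/2}$, where $\omega_j$ and $h_j$ denote $j$th derivatives at $w=\mu$.
Odd powers of $k$ integrate to zero, and we obtain
\begin{equation}
-i\chi=Z\left[1+\frac{Q(x)}{L}+O\!\left(\frac{\ln^4Y}{Y^2}\right)\right],\qquad
Z=e^{-\mu(x-\xi)},\qquad
\mu\xi=\ln\frac{a\,\beta_\mu(z)\beta_\mu(z')}{L^n}, \label{eq:edge}
\end{equation}
with
\begin{align}
&n=1,\qquad a=\frac{\sqrt\mu}{2\pi\sqrt{v\omega_2}\,\cos(\pi v\mu/2)},\qquad \kappa=\frac{v}{\mu\omega_2}, \nonumber\\
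&Q(x)=-\frac{(h_1-x)^2+h_2}{2\omega_2}+\frac{(h_1-x)\,\omega_3}{2\omega_2^2}+\frac{\omega_4}{8\omega_2^2}-\frac{5\omega_3^2}{24\omega_2^3}-\frac{x}{2v}-\frac1{8\mu v}. \label{eq:Qs}
\end{align}
The last two terms of $Q$ come from $b^{-1/2}$ and $1/8wb$.
The constant $\kappa=-(v/\mu)Q''$ is introduced for later use.

The same calculation applies to Eq.~\eqref{eq:contour} at $w_1=\mu_*$, with $L$ replaced by $Y$ and without the cosine.
It then holds for every $\rho$.
For $b-v_*Y=O(\ln Y)$ it gives ${\rm Im}\,\chi\ge cY^{-1}\beta_{\mu_*}(z)\beta_{\mu_*}(z')e^{-\mu_*(b-v_*Y)}$.
Because ${\rm Im}\,\chi$ decreases with $b$, every sufficiently large constant $N$ satisfies
\begin{equation}
{\rm Im}\,\chi\ge Y\qquad\mbox{for all}\ \ b\le b_0\equiv v_*Y-N\ln Y . \label{eq:core}
\end{equation}
Thus there is always a black core.

\paragraph{The pole, $\rho<\rho_c$.}
Now $\mu=m$ and $v=1/m>v_*$.
We apply Eq.~\eqref{eq:split} near $w=m$.
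The remainder has $p<1$, so Eq.~\eqref{eq:De} continues $Dk_\tau(w^2)$ to $U$ with a single simple pole, at $w=m$.
Choose $k_0$ small, and choose $w_1\in(m,\mu_*)$ so close to $m$ that $w_1^2-k_0^2<m^2$.
Moving the contour to $\Gamma(w_1)$ crosses only this pole. Hence for $b\ge1$
\begin{align}
&\chi=\chi_2+\delta\chi,\qquad
\chi_2=\frac{2m}{\pi^2\omega'(m)}\,\beta_m(z)\beta_m(z')\,e^YK_0(mb), \label{eq:pole}\\
&|\delta\chi|+|\partial_b\delta\chi|\le Ce^{\omega(w_1)Y-w_1b}. \label{eq:rem}
\end{align}
Since $\chi_2$ is real, $|e^{i\delta\chi}|\le1$.
For $b=vL+x$ with $x=O(\ln Y)$, the expansion of $K_0$ puts $-i\chi_2$ in the form of Eq.~\eqref{eq:edge}, with
\begin{equation}
n=\frac12,\qquad a=\frac{\sqrt2\,m^2\rho_c}{\pi^{3/2}\rho},\qquad \kappa=0,\qquad Q(x)=-\frac{mx}{2}-\frac18 . \label{eq:Qp}
\end{equation}

\section{Total cross sections}
\label{sec-4}
We first evaluate $I=\int_0^\infty2b\,(1-e^{i\chi})\,db$ for $z,z'\ge Y^{-3}$ and $\rho\ne\rho_c$.
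We divide the range at $b_\pm=vY\pm N\ln Y$, with $N$ large, and write $x_\pm=b_\pm-vL$.
The region $b>b_+$ contributes $O(1/Y)$ by Eq.~\eqref{eq:tail} or by Eqs.~\eqref{eq:pole} and \eqref{eq:rem}.
In the latter case $\omega(w_1)/w_1<v$, so $\delta\chi$ is exponentially small for all $b\ge b_-$.

\paragraph{The interior.}
The region $b<b_-$ contributes $b_-^2+O(1/Y)$.
For $\rho>\rho_c$ this is immediate from Eq.~\eqref{eq:core}.
For $\rho<\rho_c$ we must also treat the ring $b_0<b<b_-$, where $\chi_2$ is large and real.
There $|\partial_b\chi_2|$ and $|\partial_b^2\chi_2|$ are comparable to $\chi_2$.
One integration by parts against $e^{i\chi_2}$ gives
\begin{equation}
\left|\int_{b_0}^{b_-}b\,e^{i\delta\chi}e^{i\chi_2}\,db\right|
\le\frac{CY}{\chi_2(b_-)}+CY\int_{b_0}^{b_-}\frac{|\partial_b\delta\chi|}{\chi_2}\,db . \label{eq:ring}
\end{equation}
The first term is $O(1/Y)$ for large $N$.
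Up to a power of $Y$, the last integrand is bounded by $\exp\{[\omega(w_1)-1]Y-(w_1-m)b\}$.
Strict convexity gives
\[
\frac{\omega(w_1)-1}{w_1-m}<\omega'(\mu_*)=v_* ,
\]
so this bound is exponentially small for all $b\ge b_0$.

\paragraph{The edge.}
Define the quadratic polynomial
\begin{equation}
\Pi(x)=(vL+x)^2+\frac{2v}{\mu}Q(x),\qquad \Pi''=2(1-\kappa).
\end{equation}
We show that in both cases
\begin{equation}
I=\Pi(x_-)+\int_{x_-}^{x_-+\infty}\Pi'(x)\left(1-e^{-Z}\right)dx+O\!\left(\frac{\ln^4Y}{Y}\right), \label{eq:I}
\end{equation}
where the starting point $Z_-=Z(x_-)$ satisfies ${\rm Re}\,Z_-\ge0$ and $|Z_-|\ge Y^2$.

For $\rho>\rho_c$ the phase of $Z$ is $-\pi\omega(\mu)/2+O(1/Y)$, and $\omega(\mu)<1$.
Hence ${\rm Re}\,Z\ge c|Z|$, and Eq.~\eqref{eq:edge} gives
\begin{equation}
1-e^{i\chi}=1-e^{-Z}+\frac{Q}{L}Ze^{-Z}+O\!\left(\frac{\ln^4Y}{Y^2}(|Z|+|Z|^2)e^{-c|Z|}\right).
\end{equation}
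We multiply by $2b$ and integrate.
In the term containing $Q$ we may replace $b/L$ by $v$, at a cost $O(\ln^3Y/Y)$.
Integrating that term by parts with $\partial_x(1-e^{-Z})=-\mu Ze^{-Z}$ yields Eq.~\eqref{eq:I}.

For $\rho<\rho_c$ we replace $\chi$ by $\chi_2$ and change variables.
We redefine $x$, and accordingly $x_-$, so that $-i\chi_2(b)=e^{-m(x-\xi)}=Z$ holds exactly.
Inverting Eq.~\eqref{eq:edge} gives $b=vL+x+Q(x)/mL+O(\ln^4Y/Y^2)$, and therefore
\begin{equation}
b^2=\Pi(x)+O\!\left(\frac{\ln^4Y}{Y}\right),\qquad
\frac{d\,b^2}{dx}=\frac{2bK_0(mb)}{K_1(mb)}=\Pi'(x)+O\!\left(\frac{\ln Y}{Y}\right).
\end{equation}
The interval has length $O(\ln Y)$, so Eq.~\eqref{eq:I} follows again.
In both cases, extending the integral beyond the edge region costs $O(1/Y)$.

A further integration by parts turns the explicit terms of Eq.~\eqref{eq:I} into
\[
\Pi(x_-)e^{-Z_-}+\int_0^{Z_-}\Pi\!\left(\xi-\frac{\ln Z}{\mu}\right)e^{-Z}dZ .
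\]
The first term equals the same integral taken from $Z_-$ to $Z_-+\infty$, up to $O(Y/|Z_-|)$.
The combined path can be moved to the positive real axis.
There $-\ln Z$ has mean $\gamma_E$ (Euler's constant) and variance $\pi^2/6$ with respect to $e^{-Z}dZ$. Thus
\begin{equation}
I=\Pi(\xi+\gamma_E/\mu)+\frac{\pi^2(1-\kappa)}{6\mu^2}+O\!\left(\frac{\ln^4Y}{Y}\right).
\end{equation}

It remains to average over $z$ and $z'$.
The excluded region $\min(z,z')<Y^{-3}$ has weight $O(Y^{-3})$.
In it $|I|\le CY^2$ by Eq.~\eqref{eq:tail}, and $|\Pi|\le C(Y^2+\ln^2zz')$.
It therefore changes either average by $O(1/Y)$.

\paragraph{Result.}
For every $\rho\in(0,1)$ other than $\rho_c$ and every pair of hadrons, we have shown that
\begin{align}
\frac{{\cal A}}{is}&=2\pi\left\langle(vL+\zeta)^2+\frac{2v}{\mu}Q(\zeta)\right\rangle+\frac{\pi^3(1-\kappa)}{3\mu^2}+O\!\left(\frac{\ln^4Y}{Y}\right), \label{eq:main}\\
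\zeta&=\frac1\mu\left\{\ln\left[a\,\beta_\mu(z)\beta_\mu(z')\right]+\gamma_E-n\ln L\right\}. \nonumber
\end{align}
The total cross section is the real part of Eq.~\eqref{eq:main}.
The quantities $n$, $a$, $\kappa$ and $Q$ are given by Eq.~\eqref{eq:Qs} for $\rho>\rho_c$ and by Eq.~\eqref{eq:Qp} for $\rho<\rho_c$.

As a check, take a linear trajectory $\omega=\Delta+\alpha'w^2$ with $e^h/\sqrt w$ equal to a constant $G$.
Then $\kappa=1$ and $Q=-x^2/4\alpha'$.
Equation~\eqref{eq:main} reduces to $8\pi\alpha'L[\Delta L+\ln(G/4\pi\alpha'L)+\gamma_E]$, which is the result of integrating the Gaussian eikonal directly.

To display the first terms, we assign to each hadron the length
\begin{equation}
r_i(w)=\frac1w\int dz\,P_i(z)\ln\beta_w(z),\qquad r_i=r_i(\mu),\qquad r_i'=\frac{dr_i}{dw}(\mu).
\end{equation}
Then
\begin{equation}
\sigma_{12}=2\pi v^2Y^2-\frac{4\pi nv}{\mu}Y\ln Y+4\pi v\left(r_1+r_2+\frac{\gamma_E+\ln a}{\mu}\right)Y+O(\ln^2Y). \label{eq:three}
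\end{equation}
At $\rho=\rho_c$ we determine only the leading term.
It is again $2\pi v^2Y^2$, as follows from Eq.~\eqref{eq:core} and from Eq.~\eqref{eq:tail} with $w_1$ arbitrarily close to $m$.
This establishes Eq.~\eqref{eq:B} for all $\rho$.

For $\rho<\rho_c$, the coefficient $B=2\pi/m^2$ is the one that the formula of Ref.~\cite{GM} assigns to a spin-2 particle.
For $\rho>\rho_c$ it is strictly smaller.
The maximum over particles cannot be used in this model, because $(J-1)/M$ is unbounded along the trajectory.

\paragraph{Sum rule.}
Any term of the form $f(z)+f(z')$ cancels in $\sigma_{11}+\sigma_{22}-2\sigma_{12}$.
In Eq.~\eqref{eq:main}, the only other terms are the cross terms in $\zeta^2-\kappa(h_1-\zeta)^2$.
The $z$-dependent part of $\zeta$ is $\mu^{-1}\ln\beta_\mu(z)$, and that of $h_1-\zeta$ is $\mu\,\partial_w[w^{-1}\ln\beta_w(z)]$ at $w=\mu$.
Hence, for $\rho\ne\rho_c$,
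\begin{equation}
\sigma_{11}+\sigma_{22}-2\sigma_{12}=4\pi\left[(r_1-r_2)^2-\kappa\mu^2(r_1'-r_2')^2\right]+O\!\left(\frac{\ln^4Y}{Y}\right). \label{eq:sum}
\end{equation}
The limit is finite and independent of $g_0^2$.
The first term is what black disks with additive radii would give.
The second comes from diffusion and is absent for $\lambda>\lambda_c$.

\paragraph{Composition of the cross section.}
Define $\sigma_{el}=\int d^2b\,|1-\langle e^{i\chi}\rangle|^2$ and $\sigma_{abs}=\int d^2b\,\langle1-|e^{i\chi}|^2\rangle$.
The rest, $\sigma_{diff}=\sigma_{12}-\sigma_{el}-\sigma_{abs}$, is the diffractive dissociation.
Equations~\eqref{eq:tail} and \eqref{eq:core} give $\sigma_{abs}=\pi v_*^2Y^2[1+o(1)]$ for all $\rho$.
For $\rho\ge\rho_c$ they give the same result for $\sigma_{el}$.

For $\rho<\rho_c$ we write $|\langle e^{i\chi}\rangle|^2$ as an average over two pairs $(z,z')$.
Since $\beta_m\propto z^2J_2(mz)$ is strictly increasing, the two phases $\chi_2$ have different coefficients for almost every choice of the pairs.
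The argument of Eq.~\eqref{eq:ring} applies to their difference.
Dominated convergence then gives $\int_{b<b_-}d^2b\,|\langle e^{i\chi}\rangle|^2=o(Y^2)$, so $\sigma_{el}=\pi v^2Y^2[1+o(1)]$.
Altogether,
\begin{equation}
\frac{\sigma_{el}}{\sigma_{12}}\to\frac12,\qquad
\frac{\sigma_{abs}}{\sigma_{12}}\to\frac{v_*^2}{2v^2},\qquad
\frac{\sigma_{diff}}{\sigma_{12}}\to\frac12\left(1-\frac{v_*^2}{v^2}\right).
\end{equation}
The diffractive fraction vanishes for $\lambda\le\lambda_c$ and is positive for $\lambda>\lambda_c$.
As $\rho\to0$, the relation $w_\nu/\nu\to1$ at large $\nu$ gives $v_*\sim\sqrt\rho\propto\lambda^{-1/4}$, in agreement with the estimate of Ref.~\cite{BST}.

\section{Numerical results}
\label{sec-5}
The numbers in this section are evaluated by hand from power series, and no new fit is made.
We take $\rho=0.824$ from Ref.~\cite{WH}.
This value and the deep inelastic one, $\rho\simeq0.78$~\cite{BDST}, are both far above $\rho_c$.

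For $\nu=0.25$, $0.28$ and $0.31$, the roots of Eq.~\eqref{eq:traj} are $w_\nu=1.8896$, $1.9241$ and $1.9584$.
The corresponding values of $\omega/w$ are $0.09995$, $0.09987$ and $0.09998$.
The minimum lies at $\nu\simeq0.278$, that is, at spin $J\simeq1.19$. Restoring $z_0$, we find
\begin{equation}
\mu\simeq1.92/z_0,\qquad v\simeq0.0999\,z_0,\qquad B\simeq0.0627\,z_0^2 .
\end{equation}
The tensor glueball value, $2\pi/m^2\simeq0.428\,z_0^2$, would be too large by a factor of $6.8$.
The two cutoffs used in Ref.~\cite{WH} are $1/z_0=245$~MeV for the nucleon and $322$~MeV for the pion.
They give $B\simeq0.41$~mb and $0.24$~mb, while empirical fits give $0.25$--$0.3$~mb (see Ref.~\cite{GM}).
This comparison is only indicative, since $\rho$ was fitted with a single exchange.

To compare hadrons, we put the wall at $1/z_0=245$~MeV, so that both densities of Ref.~\cite{WH} lie inside it.
In units of $z_0$,
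\begin{equation}
\ln\beta_\mu(z)={\rm const}+1.470\ln z-0.722z^2-0.115z^4-0.034z^6-\cdots .
\end{equation}
The nucleon density is $P_N=z[J_1^2(mz)+J_2^2(mz)]/J_0^2(m)$.
Its averages of $\ln z$, $z^2$ and $z^4$ are
\[
-1+\frac{3[1-J_0^2(m)]}{2m^2J_0^2(m)}\simeq-0.472,\qquad
\frac13+\frac2{m^2}\simeq0.470,\qquad
\frac15+\frac6{5m^2}\simeq0.282 .
\]
For the pion, put $y=(322z/245)^2\in(0,1]$.
Its wave function solves $\Psi''=11.86\,y\Psi$ with $\Psi(0)=1$ and $\Psi'(1)=0$, and $P_\pi dz=d(\Psi\Psi')/|\Psi'(0)|$.
The power series gives $\Psi'(0)\simeq-1.631$, and the same three averages are $-1.057$, $0.174$ and $0.046$.
It follows that $r_N-r_\pi\simeq0.32\,z_0$.

Equation~\eqref{eq:main} then predicts that $\sigma_{NN}-\sigma_{\pi N}$ and $\sigma_{\pi N}-\sigma_{\pi\pi}$ both grow as $4\pi v(r_N-r_\pi)Y\simeq(2.6~{\rm mb})\,Y$.
By Eq.~\eqref{eq:sum}, their difference tends to a constant.
Up to $O(\ln Y/Y^2)$, the ratios are
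\begin{equation}
\frac{\sigma_{\pi N}}{\sigma_{NN}}=1-\frac{d}{Y},\qquad
\frac{\sigma_{\pi\pi}}{\sigma_{NN}}=1-\frac{2d}{Y},\qquad
d=\frac{2(r_N-r_\pi)}{v}\simeq6.4 .
\end{equation}
These replace the constant values $0.63$ and $0.45$ once all exchanges are included.

\section{Summary}
\label{sec-6}
We have derived the high energy behavior of the fully eikonalized hard-wall BPST amplitude for arbitrary hadron pairs.
The cross section grows as $\ln^2s$ with the universal coefficient of Eq.~\eqref{eq:B}.
Away from $\lambda_c$, every term that does not vanish at infinite energy is given by Eq.~\eqref{eq:main}.
At $\lambda_c\simeq49.7$ a diffractive ring opens around the black disk, and the coefficient $n$ of the $\ln s\ln\ln s$ term drops from $1$ to $1/2$.
The nucleon and pion cross sections separate linearly in $\ln s$ and obey the sum rule of Eq.~\eqref{eq:sum}.

These are results about the eikonal model, which omits Pomeron self-interactions and pion loops.
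They are also asymptotic.
At $\sqrt s=13$~TeV, where $Y\simeq21$, the width of the saddle, $(Y\omega_2)^{-1/2}\simeq0.4$, is comparable to its distance from the branch point, $\mu-w_0\simeq0.3$.
A quantitative comparison with LHC data therefore requires refitting $\rho$ and $g_0^2$ with Eq.~\eqref{eq:contour}, which holds at finite energy.

\end{document}
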